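\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{sectsty}
\allsectionsfont{\sffamily}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\der}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mi}{\mathfrak{i}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\mr}{\mathfrak{r}}
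\newcommand{\mz}{\mathfrak{z}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\cu}{\mathfrak{u}}
\newcommand{\uN}{\mathrm{u}(N)}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\hrule
\begin{center}
\Large{\bfseries{\textsf{Minimal Thomas Precession for Any Group}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\hrule

\vspace{1.5cm}

\begin{center}
\begin{minipage}{.9\textwidth}
\begin{center}{\bfseries{\textsf{Abstract}}}\end{center}
For symmetry groups with a semi-direct product structure, Thomas precession has been
identified heuristically with the holonomy of a Wigner-Berry connection. We derive this
holonomy from the Schr\"odinger equation of a trapped particle, and find that it depends on
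the trap even when the momentum spread goes to zero. We then determine what symmetry alone
implies. For any Lie group, any momentum orbit and any finite-dimensional spin, either the
spin representation extends unitarily to the whole algebra of boosts and rotations, or the
Berry curvature of all wave packets carrying that spin exceeds a positive gap. For matrix
groups with a compact little group and a contractible orbit we compute the gap exactly and
show that a unique curvature attains it. A sum rule extends the bound to the spectrum of
Berry phases. In particular, the relativistic Thomas rate is the smallest one that Lorentz
symmetry permits.
\end{minipage}
\end{center}

\vspace{1cm}
\textsf{\tableofcontents}
\newpage

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When the velocity of a relativistic particle runs through a closed curve, its spin comes back
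rotated. This is Thomas precession \cite{Thomas}. It is a Berry holonomy \cite{Berry,WZ} on
the mass shell \cite{Mathur,Stone}, and the underlying connection on Poincar\'e spin bundles
is still being actively studied \cite{Palge,Palmerduca,Tedesco}. Since the notions of mass
and spin make sense for any semi-direct product $G\ltimes A$ of a Lie group with a group of
translations \cite{Wigner,Mackey}, one may ask which of these groups make their particles
precess, and how fast.\\

That question was raised by Oblak \cite{Oblak1}, who proposed as an answer the {\it
Wigner-Berry connection}
\be
\cs\big[\Theta-\dd g_p(\xi_\Theta)_p\big]
\label{WB}
\ee
and then applied it to the BMS$_3$ group \cite{Oblak2}. Here $\cs$ is the spin
representation, $\Theta$ is the Maurer-Cartan form of $G$, and $g$ is a family of standard
boosts equal to the identity at the rest momentum $p$; the notation is recalled in section
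\ref{sec21}. Two problems remain with this answer. First, its derivation is explicitly
heuristic, as it applies the adiabatic theorem to plane waves. Secondly, the curvature of
(\ref{WB}) depends on the arbitrary choice of $g$. We shall see that a change of standard
boosts can multiply the relativistic rate by any factor greater than one, and can make a
non-relativistic particle precess.\\

In this paper we solve both problems. We show that (\ref{WB}) does govern the time evolution
of a particle in a suitable trap (Theorem 1), and that the dependence on $g$ reflects a
physical dependence on the trap. The question of \cite{Oblak1} must then be asked about all
wave packets at once, and this leads to our main results. Theorem 2 is a necessary and
sufficient condition, valid on every orbit, for precession to be unavoidable; when it is, the
rate has a positive lower bound. Theorem 3 gives the exact value (\ref{gap}) of that bound
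for contractible orbits of matrix groups with compact little group, and characterizes the
usual Thomas curvature as the unique minimizer. Theorem 4 is a sum rule (\ref{sumrule}) that
expresses the Thomas curvature as an average of unitary conjugates of the actual Berry
curvature.\\

Besides \cite{Oblak1,Oblak2}, the closest earlier work is that of L\'evay, McMullan and
Tsutsui \cite{Levay}. For compact groups, they noticed that the Berry connection on a coset
space can differ from the canonical connection, and gave a highest-weight condition under
which the two agree. Invariant connections and their holonomy algebras were described by Wang
\cite{Wang,KN}, and the canonical connection of a symmetric space is known to solve the
Yang-Mills equations (see e.g.\ \cite{The}). What we add are lower bounds that hold for all
packets, with no invariance or highest-weight assumption in Theorems 2 and 3. We have not
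found these bounds in the literature.\\

Section \ref{sec2} describes the adiabatic transport of wave packets and lists the
connections that narrow packets can produce. Section \ref{sec3} treats the trapped particle.
The lower bounds are proved in section \ref{sec4}, and section \ref{sec5} applies them to the
Poincar\'e, Bargmann and BMS groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wave packets and precession laws}
\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin by fixing notation, mostly following \cite{Oblak1}. We then attach a Berry
connection to any finite set of normalizable states and study its limit when the momentum
spread goes to zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Orbits and one-particle states}
\label{sec21}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a connected, finite-dimensional Lie group with Lie algebra $\mg$, acting through a
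representation $\sigma$ on a vector space $A$ of translations. A momentum $p\in A^*$ has a
closed little group $G_p$, with Lie algebra $\mg_p$, and an orbit $\cO_p\cong G/G_p$. The
space $A$ may be infinite-dimensional provided the functions $q\mapsto\bra q,\alpha\ket$ are
smooth on $\cO_p$. Each $X\in\mg$ generates a vector field
$(\xi_X)_q=\der_t|_0(e^{tX}\cdot q)$, and $X\mapsto(\xi_X)_p$ identifies $\mg/\mg_p$ with
$T_p\cO_p$. Spin is an irreducible unitary representation $\cS$ of $G_p$ on $\CC^N$, with $N$
finite. Its differential $\cs$ takes values in the algebra $\uN$ of anti-Hermitian
matrices.\\

The Hilbert space $\sH$ consists of square-integrable half-densities on $\cO_p$ valued in the
spin bundle $G\times_{G_p}\CC^N$, and carries the induced representation $\cU$
\cite{Mackey}. We do not need the bundle to be trivial or the orbit to have an invariant
measure. Near $p$, choose coordinates $x$ vanishing at $p$ and smooth standard boosts $g_q$
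such that $g_q\cdot p=q$ and $g_p=e$. Wavefunctions supported in this chart are
$\CC^N$-valued functions of $x$, integrated with Lebesgue measure, and the generators of $G$
act on them as
\be
\cu[X]=\sfw[X]-\xi_X-\tfrac12\,\mathrm{div}\,\xi_X,
\qquad
\sfw_q[X]=\cs\big[\Ad_{g_q^{-1}}X-(g^*\Theta)_q(\xi_X)_q\big].
\label{gen}
\ee
This is the formula of \cite[sec.\ 3.1]{Oblak1}, supplemented by the divergence appropriate
to half-densities. The connection (\ref{WB}) is $\sfw_p[\Theta]$.\\

It is worth seeing why a trap is needed. If $\alpha_0\in A$ generates time translations, the
free Hamiltonian multiplies wavefunctions by the energy $\bra q,\alpha_0\ket$. In a frame
$f(t)\in G$ it becomes multiplication by $\bra q,\sigma_{f(t)}\alpha_0\ket$. These operators
all commute, so the Schr\"odinger equation considered in \cite[sec.\ 4.2]{Oblak1} has the
exact solution
\be
\Psi(t,q)=\exp\Big[-i\int_0^t\dd t'\,\bra q,\sigma_{f(t')}\alpha_0\ket\Big]\Psi(0,q).
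\label{free}
\ee
However slowly the frame moves, the momentum distribution does not follow it and the spin at
each momentum stays fixed. To accelerate the particle one has to bind it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Adiabatic transport of multiplets}
\label{sec22}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a {\it multiplet} we mean an isometry $\Phi:\CC^N\rightarrow\sH$ whose range lies in the
domain of every $\cu[X]$. The family $\cU[f]\Phi$ has a Berry connection $a(\Theta)$ on $G$
\cite{WZ}. The connection and its curvature are given on left-invariant vector fields by
\be
a(X)\equiv\Phi^*\cu[X]\Phi\,\in\uN,
\qquad
F_a(X,Y)\equiv\big[a(X),a(Y)\big]-a\big([X,Y]\big).
\label{aF}
\ee
We use the same definition of $F_a$ for any linear map $a:\mg\rightarrow\uN$. The eigenvalues
of $iF_a(X,Y)$ are the Berry phases per unit area of small loops spanned by $X$ and $Y$, that
is, the precession rates.\\

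We need the adiabatic theorem \cite{Kato} in a form that keeps track of constants. Fix a
scalar product on $\mg$ with an orthonormal basis $X_I$, and write $\cu_I\equiv\cu[X_I]$. Let
$H$ be a self-adjoint operator such that each $\cu_I$ is $H$-bounded with relative bound
zero. Let $E$ be an isolated eigenvalue of $H$ whose eigenspace is the range of $\Phi$, and
set $\Pi=\Phi\Phi^*$ and $R=(H-E)^{-1}(1-\Pi)$. For a smooth loop $f:[0,1]\rightarrow G$
traced in a time $T$, we consider
\be
i\der_t\Psi=\cU[f(t/T)]\,H\,\cU[f(t/T)]^{-1}\Psi,
\qquad
\Psi(0)=\cU[f(0)]\Phi v,\qquad|v|=1.
\label{schr}
\ee
This equation is understood in the moving frame: with $\tau=t/T$, $\omega=f^{-1}\der_\tau f$
and $\Psi=\cU[f]\psi$, it reads $i\der_\tau\psi=(TH-i\cu[\omega])\psi$. The operator on the
right is self-adjoint on the fixed domain of $H$ and depends smoothly on $\tau$, so it
generates a unitary propagator \cite[theorems X.12 and X.70]{RS}.

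\paragraph{Lemma 1.} Let $m=\max_I\|\cu_I\Phi\|$ and $m'=\max_I\|\cu_IR\|$. There is a
constant $C_f$, depending only on the loop, such that
\be
\Big\|\Psi(T)-e^{-iET}\,\cU[f(0)]\,\Phi\;P\exp\Big[-\oint_fa(\Theta)\Big]v\Big\|
\leq\frac{C_f\,m}{T}\Big((1+m)\|R\|+m'\Big).
\label{adia}
\ee

\paragraph{Proof.} Shift $H$ so that $E=0$. Let $\der_\tau\Omega=-a(\omega)\Omega$ with
$\Omega(0)=\II$, and define $\psi_0=\Phi\Omega v$ and $\psi_1=iR\,\cu[\omega]\psi_0$. Then
\be
\big(i\der_\tau-TH+i\cu[\omega]\big)\psi_0=i(1-\Pi)\cu[\omega]\psi_0=H\psi_1 .
\nn
\ee
Hence $\psi_0+\psi_1/T$ solves the moving-frame equation up to the remainder
$\frac iT(\der_\tau+\cu[\omega])\psi_1$. Both this remainder and $\psi_1/T$ are bounded by an
expression of the form of the right-hand side of (\ref{adia}). The result follows from
Duhamel's formula and the unitarity of the propagator.\eop

Any multiplet made of smooth vectors can be transported in this way. Indeed, let
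$L=-\sum_I\cu_I^2$ be the Nelson Laplacian, which is essentially self-adjoint on smooth
vectors \cite{Nelson}. The operator $H=(1-\Pi)(1+L)(1-\Pi)$ differs from $L$ by a bounded
operator, annihilates the multiplet, and satisfies $H\geq1-\Pi$, so Lemma 1 applies to it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Narrow packets}
\label{sec23}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We call a linear map $a:\mg\rightarrow\uN$ a {\it precession law} of spin $\cs$ if its
restriction to $\mg_p$ is $\cs$. For a multiplet, this says that the matrix elements of its
total angular momentum are the spin matrices. We call a law {\it covariant} if moreover
\be
F_a(Z,X)=0\qquad\forall\,Z\in\mg_p,\;X\in\mg.
\label{cov}
\ee
Similarly, a multiplet is covariant if $\cU[h]\Phi=\Phi\,\cS[h]$ for all $h\in G_p$. In that
case $a(\Ad_hX)=\cS[h]a(X)\cS[h]^{-1}$, and differentiation shows that $a$ is a covariant
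law. For connected $G_p$, covariant laws are the invariant unitary connections on the spin
bundle \cite{Wang}. The following lemma shows that localizing a particle in momentum space
puts no restriction on its precession law.

\paragraph{Lemma 2.} Every precession law of spin $\cs$ is the limit of the maps (\ref{aF})
of a family of smooth multiplets whose supports shrink to $p$.

\paragraph{Proof.} Let $a$ be such a law. Since $a-\sfw_p$ vanishes on $\mg_p$, there is a
linear map $b:T_p\cO_p\rightarrow\uN$ such that $a(X)=\sfw_p[X]+b\big((\xi_X)_p\big)$. View
the coordinates $x$ as taking values in $T_p\cO_p$ and put $W(x)=e^{-b(x)}$. Let
$\phi_\lambda$ be real, smooth, normalized functions supported in $|x|\leq\lambda$, and let
$\Phi_\lambda v=\phi_\lambda Wv$. The real operator $\xi_X+\frac12\mathrm{div}\,\xi_X$ is
antisymmetric, so its expectation value in $\phi_\lambda$ vanishes. Eq.\ (\ref{gen}) then
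gives
\be
\Phi_\lambda^*\cu[X]\Phi_\lambda
=\int\dd x\,\phi_\lambda^2\,\Big(W^{-1}\sfw[X]W-W^{-1}\xi_XW\Big),
\nn
\ee
which tends to $a(X)$ as $\lambda\rightarrow0$.\eop

Formula (\ref{WB}) corresponds to $W=\II$, that is, to a packet whose polarization is
constant in the frame defined by the standard boosts. If one changes the boosts and keeps
$W=\II$, one changes the physical state. The difference between the two states has a norm of
order $\lambda$, but boost generators are of order $1/\lambda$ on them, so a finite effect
survives. This happens even for $N=1$. There, a change of boosts adds to the connection a
term $i\ell(\Theta)$ with $\ell\in\mg^*$, and this term is closed only if $\ell$ is a {\it
character}, meaning that it vanishes on $[\mg,\mg]$.\footnote{The argument for independence
of standard boosts in \cite[sec.\ 3.1]{Oblak2} treats this term as a total derivative. The
explicit BMS$_3$ formula of that reference uses rotation-covariant boosts, and is the correct
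one for a packet with definite angular momentum; see section \ref{sec52}.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Example: Poincar\'e and Bargmann}
\label{sec24}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In three spatial dimensions, rotations $J_i$ and boosts $B_i$ satisfy
\be
[J_i,J_j]=\epsilon_{ijk}J_k,\qquad[J_i,B_j]=\epsilon_{ijk}B_k,\qquad
[B_i,B_j]=-\nu\,\epsilon_{ijk}J_k,
\label{lor}
\ee
where $\nu=1$ for Poincar\'e and $\nu=0$ for Bargmann. For a particle with mass $M$, the
little algebra is spanned by the $J_i$. Multiply the usual pure boosts $g_q$ on the right by
$\exp[-\beta q_iJ_i/M]$, with $\beta\in\RR$. This is again a smooth family of standard boosts
with $g_p=e$, and (\ref{WB}) becomes the covariant law
\be
a_\beta(B_i)=\beta\,\cs[J_i],
\qquad
F_{a_\beta}(B_i,B_j)=(\nu+\beta^2)\,\epsilon_{ijk}\,\cs[J_k].
\label{beta}
\ee
This family has the form of the Ashtekar-Barbero connection \cite{Barbero}, and its
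counterpart for $\nu=-1$ is the $\text{SO}(4)$ example of \cite{Levay}. For $\nu=-1$ the
curvature can be cancelled by tuning $\beta$, whereas for $\nu=1$ it can only grow. Section
\ref{sec4} will turn this observation into general theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wigner-Berry phases of a trapped particle}
\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Hamiltonian written at the end of section \ref{sec22} was tailored to a given packet.
Here we instead add to the free energy a weak potential built from symmetry generators, and
prove that its ground states undergo the holonomy of (\ref{WB}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A harmonic trap for any group}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $G_p$ is compact and the scalar product $(\cdot,\cdot)$ on $\mg$ is
$G_p$-invariant. Let $\mm=\mg_p^\perp$ and let $\pi$ be the orthogonal projection on $\mg_p$.
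We use the chart $q=e^x\cdot p$ with $x\in\mm$, and the standard boosts $g_q=e^x$. Then
$\dd g_p(\xi_X)_p=X-\pi X$, so the connection (\ref{WB}) is $\cs[\pi\Theta]$.\\

We assume that $p$ is a stable rest momentum, in the following sense. The kinetic energy
$V(q)=\bra q-p,\alpha_0\ket$ is $G_p$-invariant, has a non-degenerate minimum at $p$, and is
bounded below by a positive constant outside each neighbourhood of $p$. For $\lambda>0$ we
define $H_\lambda$ as the self-adjoint operator associated with the closure of the form
\be
Q(\Psi)=\|V^{1/2}\Psi\|^2+\lambda^4\sum_I\|\cu_I\Psi\|^2
\label{Q}
\ee
on smooth, compactly supported wavefunctions. For the Bargmann group, boost generators are
position operators times the mass. With $J_i,B_i$ orthonormal, $H_\lambda$ is then an
ordinary harmonic oscillator plus a multiple of the squared angular momentum.

\paragraph{Theorem 1.} For small $\lambda$, the ground states of $H_\lambda$ form a covariant
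multiplet $\Phi_\lambda$, whose energy $E_\lambda$ is separated from the rest of the spectrum
by at least $c\lambda^2$ for some $c>0$. Its precession law $a_\lambda$ tends to
$\cs\circ\pi$ as $\lambda\rightarrow0$. The solution of (\ref{schr}) with $H=H_\lambda$
satisfies
\be
\boxed{\;\Big\|\Psi(T)-e^{-iE_\lambda T}\,\cU[f(0)]\,\Phi_\lambda\,
P\exp\Big[-\oint_f\cs[\pi\Theta]\Big]v\Big\|
\leq C\Big(\|a_\lambda-\cs\circ\pi\|+\frac1{\lambda^4T}\Big),\;}
\label{dyn}
\ee
where $C$ does not depend on $\lambda$ or $T$.\\

The right-hand side vanishes when $\lambda\rightarrow0$ and $\lambda^4T\rightarrow\infty$. In
view of (\ref{free}), one cannot switch off the trap first. Note that the limiting holonomy
depends on the trap through $\mm$. For instance, declaring $J_i$ and $B_i-\beta J_i$ to be
orthonormal gives a rotation-invariant, parity-violating trap that produces (\ref{beta}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
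\subsection{Ground states and their Berry connection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem 1 in four steps. The first is the standard harmonic approximation
\cite{Simon}. It does not by itself control $a_\lambda$, because boost generators are of
order $1/\lambda$ on ground states; the third step deals with this. Constants $c,C>0$ are
independent of $\lambda$.

\paragraph{Low-lying spectrum.} On $L^2(\mm)\otimes\CC^N$ consider the oscillator
\be
Q_0(\psi)=\int\dd x\,\Big(\tfrac12V''_p(x,x)|\psi|^2+\lambda^4|\der\psi|^2\Big).
\nn
\ee
Its two lowest levels are $\lambda^2\epsilon_0<\lambda^2\epsilon_1$. Its ground states are
$\gamma v$, where $\gamma$ is a real, $G_p$-invariant Gaussian with a width of order
$\lambda$. By (\ref{gen}), $\cu[X]=-(X-\pi X)\cdot\der+O(|x|)\der+O(1)$. Therefore, if $\psi$
is supported in $|x|\leq r\equiv\lambda^{3/4}$,
\be
|Q(\psi)-Q_0(\psi)|\leq Cr\,Q_0(\psi)+C\lambda^4r^{-1}\|\psi\|^2,
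\label{comp}
\ee
where we used $2\|\der\psi\|\|\psi\|\leq r\|\der\psi\|^2+r^{-1}\|\psi\|^2$. Choose smooth
functions with $\chi_1^2+\chi_2^2=1$ and gradients of order $1/r$, such that $\chi_1$ is
radial, equal to one for $|x|\leq r/2$ and supported in $|x|\leq r$. Since
$\cu_I(\chi\Psi)=\chi\cu_I\Psi-(\xi_{X_I}\chi)\Psi$, the cross terms cancel in
$Q(\chi_1\Psi)+Q(\chi_2\Psi)$ and we get
\be
Q(\Psi)\geq Q(\chi_1\Psi)+Q(\chi_2\Psi)-C\lambda^4r^{-2}\|\Psi\|^2 .
\nn
\ee
Here $\lambda^4r^{-2}=\lambda^{5/2}$, while $V\geq c\lambda^{3/2}$ on the support of
$\chi_2$. Together with (\ref{comp}) this gives
$Q(\Psi)\geq\lambda^2(\epsilon_0-o(1))\|\Psi\|^2$ for all $\Psi$. The same bound holds with
$\epsilon_1$ in place of $\epsilon_0$ under the $N$ linear conditions
$\chi_1\Psi\perp\gamma\,\CC^N$. On the other hand, let $\phi$ be the normalized multiple of
$\chi_1\gamma$ and define a trial multiplet by $\Phi^0v=\phi\,v$. As
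$r/\lambda\rightarrow\infty$, we have $Q(\Phi^0v)=\lambda^2(\epsilon_0+o(1))$ for unit $v$.
By the min-max principle, $H_\lambda$ has exactly $N$ eigenvalues
$\lambda^2(\epsilon_0+o(1))$, counted with multiplicity, and the rest of its spectrum lies
above $\lambda^2(\epsilon_1-o(1))$. Let $\Pi$ be the spectral projector on these $N$ levels.

\paragraph{Degeneracy.} Inserting the spectral bounds in
$Q(\Phi^0v)=Q(\Pi\Phi^0v)+Q\big((1-\Pi)\Phi^0v\big)$ and using $\epsilon_1>\epsilon_0$, we
find first that $\|(1-\Pi)\Phi^0\|\rightarrow0$, and then that
$Q\big((1-\Pi)\Phi^0v\big)=o(\lambda^2)$. The trial multiplet is covariant, because
$g_{h\cdot q}=hg_qh^{-1}$ for $h\in G_p$ and $\phi$ is invariant. Moreover $H_\lambda$
commutes with $G_p$. By Schur's lemma, $\Phi^{0*}\Pi\Phi^0=z^2\II$ with $z>0$ and
$z\rightarrow1$. Hence $\Phi_\lambda\equiv\Pi\Phi^0/z$ is a covariant multiplet spanning the
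range of $\Pi$. By Schur's lemma again, $H_\lambda$ acts on it as a number $E_\lambda$.
Finally, since $\Phi_\lambda-\Phi^0=(1-z)\Phi_\lambda-(1-\Pi)\Phi^0$, we have for unit $v$
\be
Q(\Phi_\lambda v)=O(\lambda^2),\qquad Q\big((\Phi_\lambda-\Phi^0)v\big)=o(\lambda^2).
\label{close}
\ee

\paragraph{Boost generators.} Covariance gives $a_\lambda=\cs$ on $\mg_p$, so we must show
that $a_\lambda(X)\rightarrow0$ for $X\in\mm$. Fix a real, smooth, compactly supported
function $y$ on $\cO_p$ that equals $(X,x)$ near $p$, and write
$\xi_{X_I}y=(X,X_I)+\eta_I$. The functions $\eta_I$ are smooth, bounded and vanish at $p$, so
$\eta_I^2\leq CV$. Two ground states $\Psi,\Psi'$ have the same energy, which implies
$Q(\Psi,y\Psi')=Q(y\Psi,\Psi')$ for the sesquilinear version of (\ref{Q}). The potential
drops out of this Ehrenfest identity, and what remains is
\be
\sum_I\Big(\big\bra(\xi_{X_I}y)\Psi\big|\cu_I\Psi'\big\ket
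-\big\bra\cu_I\Psi\big|(\xi_{X_I}y)\Psi'\big\ket\Big)=0.
\nn
\ee
Separating the constant part of $\xi_{X_I}y$, we obtain the exact relation
\be
2a_\lambda(X)=\sum_I\Big((\cu_I\Phi_\lambda)^*\eta_I\Phi_\lambda
-(\eta_I\Phi_\lambda)^*\cu_I\Phi_\lambda\Big).
\label{ehr}
\ee
Now $\|\cu_I\Psi\|\leq\lambda^{-2}Q(\Psi)^{1/2}$ and $\|\eta_I\Psi\|\leq CQ(\Psi)^{1/2}$ for
any $\Psi$ in the form domain. By (\ref{close}), replacing $\Phi_\lambda$ with $\Phi^0$
changes the right-hand side of (\ref{ehr}) by $o(1)$. After this replacement the derivative
and divergence terms cancel, because $\phi$ is real. We are left with
$-2\sum_I\int\dd x\,\phi^2\eta_I\,\sfw[X_I]$, which tends to zero since $\eta_I(p)=0$.

\paragraph{Time evolution.} The inequality
$\lambda^4\|\cu_I\Psi\|^2\leq\bra\Psi|H_\lambda\Psi\ket$ shows that $\cu_I$ has relative
bound zero, so Lemma 1 applies. Together with the spectral gap it also gives
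$m=O(\lambda^{-1})$, $\|R\|=O(\lambda^{-2})$ and
$m'\leq\lambda^{-2}\|H_\lambda^{1/2}R\|=O(\lambda^{-3})$. The error in (\ref{adia}) is thus
$O(\lambda^{-4}T^{-1})$. By Duhamel's formula, the holonomies of $a_\lambda$ and
$\cs\circ\pi$ differ by at most $C\|a_\lambda-\cs\circ\pi\|$. This proves (\ref{dyn}).\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thomas precession as a lower bound}
\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now return to an arbitrary orbit and ask how small precession can be made by varying the
packet. On $\uN$ we use the scalar product $\bra M,M'\ket=-\frac1N\tr(MM')$, for which every
map $[M,\cdot]$ is antisymmetric. The associated norm $\|M\|_2$ is the root mean square of
the eigenvalues of $iM$. We define the {\it precession gap} $\Delta(\cs)$ by
\be
\|F\|^2\equiv\sum_{I<J}\|F(X_I,X_J)\|_2^2,
\qquad
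\Delta(\cs)\equiv\inf\big\{\|F_a\|\;\big|\;a\text{ is a law of spin }\cs\big\}.
\label{Delta}
\ee
This definition involves neither standard boosts nor a trap. The scalar product on $\mg$ sets
the unit of area, and has no effect on whether $\Delta(\cs)$ vanishes.\\

We use the standard structure theory of Lie groups \cite{HN,Helgason}. Let $\mr$ be the
radical of $\mg$ and let $\mc\oplus\ml$ be a Levi subalgebra, where $\mc$ collects the
compact simple factors and $\ml$ the non-compact ones. Any subalgebra of $\uN$ is the direct
sum of its centre and a compact semisimple algebra. Hence any representation
$\mg\rightarrow\uN$ maps $\mr$ into the centre of its image, and vanishes on the ideal
\be
\mn\equiv\ml+[\mg,\mr].
\label{n}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Which particles must precess?}
\label{sec41}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By (\ref{aF}), a flat law is the same thing as a unitary representation of $\mg$ extending
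$\cs$. But laws form an unbounded set, so the infimum (\ref{Delta}) could conceivably vanish
when no flat law exists. To exclude this we need a stability property of Ulam type. Ioos,
Kazhdan and Polterovich \cite{IKP} proved results of this kind for irreducible almost
representations of compact Lie algebras, with control over large dimensions. Here the
dimension is fixed, but the algebra is arbitrary and the matrices are not assumed to be
bounded.

\paragraph{Lemma 3.} Let $a_n:\mg\rightarrow\uN$ be linear maps such that
$F_{a_n}\rightarrow0$. Along a subsequence, there are representations
$\rho_n:\mg\rightarrow\uN$ such that $a_n-\rho_n\rightarrow0$.

\paragraph{Proof.} We argue by induction on $N$ and pass to subsequences freely. Write
$a_n=b_n+i\ell_n\II$ with $b_n$ traceless. The traceless part of $F_{a_n}$ is $F_{b_n}$ and
its scalar part is $-i\ell_n([\cdot,\cdot])\II$, so both tend to zero. In particular $\ell_n$
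differs from a character by a form that tends to zero. Adding $i$ times a character to a
representation gives a representation, so it is enough to treat $b_n$. If $b_n$ has a bounded
subsequence, then a further subsequence converges to a representation and we are done. This
covers $N=1$.

Otherwise, there is a basis vector $X$ such that $r_n\equiv\|b_n(X)\|_2\rightarrow\infty$. As
$ib_n(X)$ is traceless, two of its consecutive eigenvalues are at least $r_n/N$ apart. Split
$\CC^N$ into the spectral subspaces above and below this gap; we may assume that their
dimensions do not depend on $n$. Accordingly write $b_n=d_n+k_n$, where $d_n$ is
block-diagonal and $k_n$ is off-diagonal. Since $k_n(X)=0$, the off-diagonal part of
$F_{b_n}(X,Y)$ is
\be
\big[b_n(X),k_n(Y)\big]-k_n\big([X,Y]\big).
\nn
\ee
Owing to the spectral gap, the first term has norm at least $(r_n/N)\|k_n(Y)\|_2$. Writing
$\|k_n\|$ for the supremum of $\|k_n(Y)\|_2$ over unit vectors $Y$, we get
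\be
\big(r_n/N-\|\ad_X\|\big)\,\|k_n\|\leq\|F_{b_n}\|,
\nn
\ee
so $k_n\rightarrow0$. The block-diagonal part of $F_{b_n}(Y,Y')$ is
$F_{d_n}(Y,Y')+[k_n(Y),k_n(Y')]$, so $F_{d_n}\rightarrow0$ as well. The induction hypothesis,
applied to each of the two blocks of $d_n$, concludes the argument.\eop

\paragraph{Theorem 2.} For any orbit and any spin of finite dimension $N$:
\begin{itemize}
\item[(i)] If $\cs$ extends to a representation $\mg\rightarrow\uN$, that extension is a flat
law and $\Delta(\cs)=0$.
\item[(ii)] If it does not, then $\Delta(\cs)>0$. More generally, no sequence of linear maps
$a_n:\mg\rightarrow\uN$ satisfies both $a_n|_{\mg_p}\rightarrow\cs$ and
$F_{a_n}\rightarrow0$.
\item[(iii)] The holonomy algebra of every law of spin $\cs$ contains $\cs[\mg_p\cap\mn]$.
\end{itemize}

\paragraph{Proof.} Part (i) follows from (\ref{aF}). For (ii), suppose such a sequence
exists; we construct an extension of $\cs$. Lemma 3 provides representations $\rho_n$ with
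$\rho_n|_{\mg_p}\rightarrow\cs$. Each irreducible summand of $\rho_n$ is the sum of its
scalar part, which is $i$ times a character, and a traceless irreducible representation. The
latter vanishes on $\mr$ by Schur's lemma. The semisimple algebra $\mg/\mr$ has finitely many
irreducible representations of dimension at most $N$, up to equivalence. Thus, along a
subsequence,
\be
\rho_n=U_n\Big(\bigoplus_j\big(\rho^{(j)}+i\ell_n^{(j)}\II\big)\Big)U_n^{-1},
\label{dec}
\ee
where the $\rho^{(j)}$ are fixed, the $\ell_n^{(j)}$ are characters, and the unitary matrices
$U_n$ converge to some $U$. It follows that each restriction $\ell_n^{(j)}|_{\mg_p}$
converges. Restrictions of characters form a linear, hence closed, subspace of $\mg_p^*$, so
the limit is the restriction of some character $\ell^{(j)}$. Replacing $U_n$ and
$\ell^{(j)}_n$ by $U$ and $\ell^{(j)}$ in (\ref{dec}) gives the required extension.

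For (iii) we use Wang's holonomy theorem \cite[theorem II.11.8]{KN}: the holonomy algebra
$\hol$ of $a(\Theta)$ at the identity is the smallest subspace that contains all $F_a(X,Y)$
and is stable under all $[a(X),\cdot]$. It is thus an ideal in the Lie algebra generated by
$a(\mg)$, and so is its orthogonal complement in that algebra. The projection of $a$ on this
complement has zero curvature. It is therefore a representation, and vanishes on $\mn$. Hence
$a(\mn)\subset\hol$.\eop

If $\mg$ has no compact simple Levi factor, then $\mn=[\mg,\mg]$ and the criterion becomes
very simple: precession is unavoidable exactly when $\cs$ does not vanish on
$\mg_p\cap[\mg,\mg]$. (If it does vanish there, it is a sum of one-dimensional
representations, each of which extends to $\mg$ by linear algebra.)

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The minimal precession rate}
\label{sec42}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

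We now compute the gap. Let us call an orbit {\it massive} if $G$ has a faithful
finite-dimensional representation, $G_p$ is compact and $\cO_p$ is contractible. Massive
Poincar\'e and Bargmann particles are of this type, but $G$ need not be semisimple and
$\cO_p$ need not be a symmetric space. The first step is to sort the boosts of such an orbit
into a Lorentzian and a Galilean kind.

\paragraph{Lemma 4.} For a massive orbit, one can choose the Levi subalgebra and a Cartan
decomposition $\ml=\ml_0\oplus\mb$, with compact part $\ml_0$, in such a way that
\be
\mg=\mg_p\oplus\mb\oplus\mi,\qquad\mg_p=\ml_0\oplus\mz,\qquad[\mz,\ml]=0,
\label{split}
\ee
where $\mi$ is a solvable ideal of $\mg$.

\paragraph{Proof.} The group $G_p$ is connected because $\cO_p$ is simply connected. It lies
in a maximal compact subgroup $K$. Since $G$ retracts onto $K$, the closed manifold $K/G_p$
has the homotopy groups of $\cO_p$, so it is a point and $G_p=K$. By a theorem of Mostow
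\cite{Mostow}, a compact group of automorphisms of $\mg$ preserves some Levi subalgebra; let
$\mc\oplus\ml$ be preserved by $K$. By Cartan's fixed point theorem, $K$ also preserves a
Cartan decomposition $\ml_0\oplus\mb$ of $\ml$. A connected semisimple matrix group has
finite centre, so the connected subgroup with Lie algebra $\mc\oplus\ml_0$ is compact. It is
normalized by $K$, hence contained in $K$ by maximality.

The image of $\mg_p$ in $\mg/\mr$ therefore contains $\mc\oplus\ml_0$. It contains no
non-zero element of $\mb$, as such elements have non-zero real eigenvalues in the adjoint
representation. Thus $\mg_p=\ml_0\oplus\mz$ with $\mz=\mc\oplus(\mg_p\cap\mr)$, and
$[\mg_p\cap\mr,\ml]\subset\mr\cap\ml=0$. Finally, in a faithful representation the elements
of $[\mg,\mr]$ are nilpotent while those of $\mg_p$ are diagonalizable over $\CC$, so
$\mg_p\cap[\mg,\mr]=0$. Take for $\mi$ any complement of $\mg_p\cap\mr$ in $\mr$ that
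contains $[\mg,\mr]$. It is an ideal because $[\mg,\mi]\subset[\mg,\mr]$.\eop

We choose a $G_p$-invariant scalar product on $\mg$ adapted to (\ref{split}). The subspaces
$\mz$, $\mi$ and the simple factors of $\ml$ are mutually orthogonal. On each simple factor
the product is a positive multiple of the Killing form, with its sign reversed on $\ml_0$.
Then $\ad_X$ is symmetric on $\ml$ for every $X\in\mb$. We define the {\it Thomas law} $a_0$
to be $\cs$ on $\mg_p$ and zero on $\mb\oplus\mi$. Since $[\mg_p,\mb]\subset\mb$,
$[\mb,\mb]\subset\ml_0$ and $\mi$ is an ideal, its curvature is
\be
F_0(X,Y)=-\cs\big[[X_\mb,Y_\mb]\big],
\label{F0}
\ee
where $X_\mb$ is the component of $X$ along $\mb$. When $p$ is a stable rest momentum, this
is the law produced by the trap of Theorem 1 for the adapted scalar product.

\paragraph{Theorem 3.} Consider a massive orbit and let $B_\mu$ be an orthonormal basis of
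$\mb$. Every law of spin $\cs$, covariant or not, satisfies $\|F_a\|\geq\|F_0\|$. Thus
\be
\boxed{\;\Delta(\cs)^2=\sum_{\mu<\mu'}\big\|\cs\big[[B_\mu,B_{\mu'}]\big]\big\|_2^2.\;}
\label{gap}
\ee
Equality holds if and only if $a=a_0+i\ell\,\II$ for a character $\ell$ vanishing on $\mg_p$,
in which case $F_a=F_0$.

\paragraph{Proof.} Let $X\in\mb$, and let $Y\in\ml$ be an eigenvector of $\ad_X$ with (real)
eigenvalue $\kappa$. Then $F_a(X,Y)=[a(X),a(Y)]-\kappa\,a(Y)$. The two terms are orthogonal,
because $[a(X),\cdot]$ is antisymmetric. Summing over an orthonormal eigenbasis $Y_k$ of
$\ml$ gives
\be
\sum_k\|F_a(X,Y_k)\|_2^2
=\sum_k\big\|a\big([X,Y_k]\big)\big\|_2^2+\sum_k\big\|[a(X),a(Y_k)]\big\|_2^2 .
\label{pyth}
\ee
Each of the three sums is the trace of a quadratic form on $\ml$, so (\ref{pyth}) holds in
any orthonormal basis. Use the basis made of the $B_\mu$ and an orthonormal basis $J_i$ of
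$\ml_0$, and sum over $X=B_\mu$. In the resulting double sum each pair of distinct basis
vectors occurs at most twice. Therefore
\be
\|F_a\|^2\geq\frac12\sum_{\mu,k}\|F_a(B_\mu,Y_k)\|_2^2
\geq\sum_{\mu<\mu'}\big\|a\big([B_\mu,B_{\mu'}]\big)\big\|_2^2
+\frac12\sum_{\mu,i}\big\|a\big([B_\mu,J_i]\big)\big\|_2^2 .
\label{ineq}
\ee
As $a=\cs$ on $[\mb,\mb]\subset\mg_p$, the first sum on the right is $\|F_0\|^2$. This proves
the inequality, and $a_0$ saturates it.

Suppose now that $\|F_a\|=\|F_0\|$. Then $a$ vanishes on $[\mb,\ml_0]=\mb$, so $F_a=F_0$ on
$\mb\times\mb$. These components already exhaust the norm, so all others vanish and
$F_a=F_0$. In particular $[a(X),a(Y)]=a([X,Y])$ for all $X\in\mg$ and $Y\in\mi$. Hence
$a(\mi)$ is a solvable ideal of the subalgebra of $\uN$ generated by $a(\mg)$, and must be
central in it. It then commutes with $\cs[\mg_p]$, and consists of multiples of the identity
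because $G_p$ is connected and $\cS$ is irreducible. Thus $a=a_0+i\ell\,\II$ for a linear
form $\ell$ vanishing on $\mg_p$, and $F_a=F_0$ says that $\ell$ is a character. The converse
follows from (\ref{aF}).\eop

The identity (\ref{pyth}) is a quantitative form of the classical fact that a non-compact
simple algebra has no non-trivial unitary representation of finite dimension. Theorem 3
removes the ambiguity of (\ref{WB}) through a variational principle: Thomas precession is the
precession of the packets that precess least. It also shows that, on a massive orbit, only
the non-compact Levi factor contributes. Since $[\mb,\mb]=\ml_0$, the gap is positive
exactly when $\cs[\ml_0]\neq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A sum rule for Berry phases}
\label{sec43}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The norm (\ref{Delta}) combines all planes in $\mg$ and all spin states. For covariant laws
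one can say much more. Recall that a Hermitian matrix {\it majorizes} another one if their
traces agree and if, for each $k$, the sum of its $k$ largest eigenvalues is at least as
large as the same sum for the other matrix \cite{Bhatia}.

\paragraph{Theorem 4.} (i) Let $\mg$ be any real Lie algebra, possibly infinite-dimensional,
and let $a:\mg\rightarrow\uN$ be linear. Suppose that $X$, $Y$ and $Z=[X,Y]$ satisfy
$[X,Z]=\kappa^2Y$ with $\kappa>0$, and that $F_a(X,Z)=0$. Then
\be
\boxed{\;-a(Z)=\frac\kappa2\int_{-\infty}^{+\infty}\dd t\;e^{-\kappa|t|}\;
e^{ta(X)}\,F_a(X,Y)\,e^{-ta(X)},\;}
\label{sumrule}
\ee
and $iF_a(X,Y)$ majorizes $-ia(Z)$.

\noindent(ii) Let $a$ be a covariant law on a massive orbit, and let $X,Y\in\mb$. Then
\be
\|F_a(X,Y)\|_2^2\geq\|F_0(X,Y)\|_2^2+\big\|[a(X),a(Y)]\big\|_2^2 .
\label{plane}
\ee
If $Y$ is an eigenvector of $\ad_X^2$ with non-zero eigenvalue, then moreover $iF_a(X,Y)$
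majorizes $iF_0(X,Y)$.

\paragraph{Proof.} (i) Write ${\cal D}=[a(X),\cdot]$. The assumption $F_a(X,Z)=0$ reads
${\cal D}a(Z)=\kappa^2a(Y)$, so
\be
F_a(X,Y)={\cal D}a(Y)-a(Z)=-\big(1-{\cal D}^2/\kappa^2\big)a(Z).
\nn
\ee
The operator ${\cal D}$ is antisymmetric, hence diagonalizable over $\CC$ with imaginary
eigenvalues $i\zeta$. Since
$\frac\kappa2\int\dd t\,e^{-\kappa|t|+i\zeta t}=(1+\zeta^2/\kappa^2)^{-1}$, we obtain
(\ref{sumrule}). The weight $\frac\kappa2e^{-\kappa|t|}\dd t$ is a probability measure. The
sum of the $k$ largest eigenvalues of a Hermitian matrix $M$ is the maximum of $\tr(\Pi M)$
over orthogonal projectors $\Pi$ of rank $k$, so it is convex and invariant under unitary
conjugation. Majorization follows.

(ii) Put $Z=[X,Y]\in\mg_p$. Then $F_0(X,Y)=-a(Z)$, and $F_a(X,Z)=0$ by (\ref{cov}). The
operator $\ad_X^2$ is non-negative on $\ml$, so the last claim is a case of (i). For general
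$Y$ we have $F_a(X,Y)=F_0(X,Y)+{\cal D}a(Y)$, and it suffices to show that the cross term
\be
\big\bra{\cal D}a(Y),F_0(X,Y)\big\ket=\big\bra a(Y),{\cal D}a(Z)\big\ket
=\big\bra a(Y),a(\ad_X^2Y)\big\ket
\nn
\ee
is non-negative. Decompose $\mb=\bigoplus_j\mb_j$ along the simple factors of $\ml$. The
$\mb_j$ are irreducible, mutually inequivalent real $\ml_0$-modules. By covariance, the
non-negative symmetric form $\bra a(\cdot),a(\cdot)\ket$ on $\mb$ is $\ml_0$-invariant. It is
therefore block-diagonal, and equals $c_j\geq0$ times the scalar product on $\mb_j$. The
cross term is then $\sum_jc_j(Y_j,\ad_X^2Y_j)=\sum_jc_j\big|[X,Y_j]\big|^2\geq0$.\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Technical remarks}
\label{sec44}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proofs of this section only involve the matrices $a(X)$. They apply to packets of any
width and to multiplets in any unitary representation of $G$, including composite systems. In
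all cases $\cs$ is the {\it total} angular momentum of the multiplet. Note also that
(\ref{ineq}) holds for every linear map $a$, so the bound of Theorem 3 passes to the limit
for sequences of packets whose spin matrices merely converge to $\cs$. Its derivation does
not refer to the orbit either. Since $[\mb,\ml]=\ml$, it gives on {\it any} orbit a bound
$\Delta(\cs)\geq c\,\|\cs[Z]\|_2$ for unit vectors $Z\in\mg_p\cap\ml$, with $c>0$ independent
of the spin and of $N$.\\

Our statements have two limitations. First, as in \cite{Oblak1}, the packet is carried
rigidly by the change of frame; we do not allow an extra, frame-dependent manipulation of its
spin. Secondly, the inequalities concern curvatures, hence small loops. Phases of large loops
are only defined modulo $2\pi$, and our only general statement about them is part (iii) of
Theorem 2.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
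\section{Applications and outlook}
\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We close by spelling out the theorems for the groups that motivated \cite{Oblak1}. Rotation
and Lorentz groups are replaced by their double covers when needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Relativistic and non-relativistic particles}
\label{sec51}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Massive Poincar\'e particles.} In $D\geq2$ spatial dimensions we have
$\ml=\mg=\mathfrak{so}(D,1)$, and $\mb$ consists of pure boosts. With the usual generators
taken to be orthonormal, (\ref{gap}) says that $\Delta(\cs)^2$ is the quadratic Casimir of
the spin. For $D=3$ and spin $s$,
\be
\Delta=\sqrt{s(s+1)}.
\nn
\ee
Any two orthonormal boosts satisfy $\ad_X^2Y=Y$, so Theorem 4 applies in every plane of
rapidity space. For every covariant multiplet, the Berry phases per unit area thus majorize
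the Thomas values $(s,s-1,\dots,-s)$. In particular the largest one is at least $s$ and the
smallest one is at most $-s$. By Theorem 2, the holonomy group of any law contains all spin
rotations.\\

The bound is attained by normalizable states, without taking a limit. In the frame of pure
boosts, the map $\Psi(\mathbf q)\mapsto\Psi(-\mathbf q)$ commutes with rotations and with
$H_\lambda$, and anticommutes with boosts. By Schur's lemma it acts as a sign on the ground
states of Theorem 1, so $a_\lambda=a_0$ exactly.

\paragraph{Bargmann particles.} Here $\mg=\mathfrak{so}(D)\ltimes\RR^D$, so $\mb=0$ and the
boosts span $\mi$. The gap vanishes, and the same parity argument shows that the ordinary
harmonic trap gives a flat law. Precession is therefore avoidable, though (\ref{beta}) shows
that it is not forbidden. The situation changes for the second central extension
$[B_1,B_2]=Z$ that exists when $D=2$. Then $Z\in\mg_p\cap[\mg,\mr]$, so precession is
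unavoidable as soon as $\cs[Z]\neq0$. This agrees with the interpretation of that extension
as a remnant of relativistic spin \cite{JN}.

\paragraph{Massless particles.} Take $\nu=1$ in (\ref{lor}) and let $\mg_p$ be spanned by
$J_3$, $B_1+J_2$ and $B_2-J_1$. For helicity $s\neq0$ one has $N=1$ and $\cs[J_3]=is$, while
$\cs$ vanishes on the other two generators. Every law satisfies
$F_a(B_1,B_2)=-F_a(J_1,J_2)=is$. These are the only non-zero components for the law that
vanishes on $J_1$, $J_2$ and all $B_i$, so $\Delta=\sqrt2\,|s|$. Every law also satisfies
$F_a(B_1+J_2,B_2)=is$, so none is covariant: the Berry connection does not descend from $G$
to the light cone. This reflects the known observer-dependence of the position of a massless
spinning particle \cite{Stone}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{BMS particles and open questions}
\label{sec52}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

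For the global BMS group in four dimensions, $G=\text{SL}(2,\CC)$, and many little groups
occur that have no Poincar\'e counterpart \cite{McCarthy,BH}. They can all be treated at
once, because $\mn=\mg$. By Theorem 2, a BMS particle with finite-dimensional spin has a
positive precession gap if and only if $\cs\neq0$, and the holonomy algebra of any law
contains $\cs[\mg_p]$.\\

In three dimensions, superrotations obey the Virasoro algebra
$[J_m,J_n]=(m-n)J_{m+n}+\frac{c_1}{12}(m^3-m)\delta_{m+n,0}$ with $J_n^\dagger=J_{-n}$. For
$n\geq1$, the anti-Hermitian generators $X=\frac i2(J_n+J_{-n})$ and $Y=\frac12(J_n-J_{-n})$
satisfy
\be
Z=[X,Y]=-i\Big(nJ_0+\frac{c_1}{24}(n^3-n)\Big),\qquad[X,Z]=n^2Y .
\nn
\ee
Consider any multiplet, in a common invariant domain of the generators, that is spanned by
eigenvectors of $J_0$ with eigenvalues $s_1,\dots,s_N$. It is preserved by $Z$, so
$F_a(X,Z)=0$. By Theorem 4, the eigenvalues of $-iF_a(X,Y)$ majorize the numbers
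$ns_j+\frac{c_1}{24}(n^3-n)$. For $N=1$ this fixes the curvature to be that of the dressed
Thomas precession of \cite{Oblak2}, with no need for plane waves or a measure on the orbit.
For $N>1$ it turns that value into a lower bound, mode by mode.\\

Two questions remain open. One is the exact value of the gap for non-Abelian spin on orbits
that are not massive, where the example $\nu=-1$ of (\ref{beta}) shows that the canonical
connection need not be optimal. The other is the extension of Theorem 1 to BMS$_3$, which
would require a trap for infinitely many modes at once.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Thomas} L.~H.~Thomas, ``The motion of the spinning electron,'' Nature {\bf117} (1926)
514.

\bibitem{Berry} M.~V.~Berry, ``Quantal phase factors accompanying adiabatic changes,'' Proc.\
Roy.\ Soc.\ Lond.\ A {\bf392} (1984) 45.

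\bibitem{WZ} F.~Wilczek and A.~Zee, ``Appearance of gauge structure in simple dynamical
systems,'' Phys.\ Rev.\ Lett.\ {\bf52} (1984) 2111.

\bibitem{Mathur} H.~Mathur, ``Thomas precession, spin-orbit interaction, and Berry's phase,''
Phys.\ Rev.\ Lett.\ {\bf67} (1991) 3325.

\bibitem{Stone} M.~Stone, V.~Dwivedi and T.~Zhou, ``Berry phase, Lorentz covariance, and
anomalous velocity for Dirac and Weyl particles,'' Phys.\ Rev.\ D {\bf91} (2015) 025004,
arXiv:1406.0354.

\bibitem{Palge} V.~Palge and C.~Pfeifer, ``Thomas-Wigner rotation as a holonomy for
spin-$1/2$ particles,'' arXiv:2310.08121.

\bibitem{Palmerduca} E.~Palmerduca and H.~Qin, ``Zero curvature is a necessary and sufficient
condition for a spin-orbital decomposition,'' arXiv:2505.00178.

\bibitem{Tedesco} D.~G.~Tedesco and L.~P.~Colatto, ``Spin-induced coordinate noncommutativity
of the covariant centroid,'' arXiv:2610.33236.

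\bibitem{Wigner} E.~P.~Wigner, ``On unitary representations of the inhomogeneous Lorentz
group,'' Ann.\ Math.\ {\bf40} (1939) 149.

\bibitem{Mackey} G.~W.~Mackey, ``Induced representations of locally compact groups I,'' Ann.\
Math.\ {\bf55} (1952) 101.

\bibitem{Oblak1} B.~Oblak, ``Probing Wigner rotations for any group,'' arXiv:1710.06883.

\bibitem{Oblak2} B.~Oblak, ``Thomas precession for dressed particles,'' arXiv:1711.05753.

\bibitem{Levay} P.~L\'evay, D.~McMullan and I.~Tsutsui, ``The canonical connection in quantum
mechanics,'' arXiv:hep-th/9504116.

\bibitem{Wang} H.-C.~Wang, ``On invariant connections over a principal fibre bundle,'' Nagoya
Math.\ J.\ {\bf13} (1958) 1.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\it Foundations of Differential Geometry}, vol.\ I,
Interscience (1963).

\bibitem{The} D.~The, ``Invariant Yang-Mills connections over non-reductive pseudo-Riemannian
homogeneous spaces,'' arXiv:0710.1865.

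\bibitem{Kato} T.~Kato, ``On the adiabatic theorem of quantum mechanics,'' J.\ Phys.\ Soc.\
Japan {\bf5} (1950) 435.

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics}, vol.\ II,
Academic Press (1975).

\bibitem{Nelson} E.~Nelson, ``Analytic vectors,'' Ann.\ Math.\ {\bf70} (1959) 572.

\bibitem{Barbero} J.~F.~Barbero, ``Real Ashtekar variables for Lorentzian signature
space-times,'' Phys.\ Rev.\ D {\bf51} (1995) 5507.

\bibitem{Simon} B.~Simon, ``Semiclassical analysis of low lying eigenvalues I,'' Ann.\ Inst.\
H.\ Poincar\'e A {\bf38} (1983) 295.

\bibitem{HN} J.~Hilgert and K.-H.~Neeb, {\it Structure and Geometry of Lie Groups}, Springer
(2012).

\bibitem{Helgason} S.~Helgason, {\it Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press (1978).

\bibitem{IKP} L.~Ioos, D.~Kazhdan and L.~Polterovich, ``Almost representations of algebras
and quantization,'' arXiv:2005.11693.

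\bibitem{Mostow} G.~D.~Mostow, ``Fully reducible subgroups of algebraic groups,'' Amer.\ J.\
Math.\ {\bf78} (1956) 200.

\bibitem{Bhatia} R.~Bhatia, {\it Matrix Analysis}, Springer (1997).

\bibitem{JN} R.~Jackiw and V.~P.~Nair, ``Anyon spin and the exotic central extension of the
planar Galilei group,'' Phys.\ Lett.\ B {\bf480} (2000) 237.

\bibitem{McCarthy} P.~J.~McCarthy, ``Representations of the Bondi-Metzner-Sachs group I,''
Proc.\ Roy.\ Soc.\ Lond.\ A {\bf330} (1972) 517.

\bibitem{BH} X.~Bekaert and Y.~Herfray, ``BMS representations for generic supermomentum,''
arXiv:2505.05368.

\end{thebibliography}

\end{document}
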